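\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\s}{\mathscr{S}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sa}{\mathfrak{S}}
\newcommand{\si}{\sigma}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Sharp two weight inequalities for dyadic shifts]{Two weight inequalities for dyadic shifts: the sharp dependence on the complexity and the range of Sawyer type testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
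We study two weight $L^p\to L^q$-inequalities for dyadic shifts of complexity $\kappa$ under the quadratic $\mathscr A_{p,q}$-condition. In the testing theorem of E. Vuorinen, the quadratic testing constants are multiplied by $1+\kappa$ and the $\mathscr A_{p,q}$-constant by $(1+\kappa)^2$. We remove the first factor and replace the second by $(1+\kappa)^\gamma$, where $\gamma=1$ if $q\le p$ and $\gamma=\min\{1/2,\max\{1/p',1/q\}\}$ if $p<q$. This is optimal for all $1<p,q<\infty$.

For a single shift and $p<q$, we also show that quadratic testing can be replaced by testing with one indicator at a time. An example shows that this is impossible for all other exponents except $p=q=2$, even for Haar multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\si$ and $w$ be Radon measures on $\R^N$, let $\D$ be a dyadic lattice, and let $1<p,q<\infty$. This note is about the best constant $\|T\|$ in the inequality
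\[
\|T^\si f\|_{L^q(w)}\le \|T\|\,\|f\|_{L^p(\si)},
\]
where $T^\si$ is a dyadic shift of complexity $\kappa$. We denote its formal adjoint by $T^w$; the definitions are recalled in Section \ref{sec:shifts}. One would like to estimate $\|T\|$ by a Muckenhoupt type constant and the \emph{Sawyer type testing constants}
\[
\Sa^\si:=\sup_{Q\in\D}\frac{\|1_QT^\si1_Q\|_{L^q(w)}}{\si(Q)^{1/p}},\qquad
\Sa^w:=\sup_{Q\in\D}\frac{\|1_QT^w1_Q\|_{L^{p'}(\si)}}{w(Q)^{1/q'}},
\]
with as little growth in $\kappa$ as possible.

For $p=q=2$ the testing theory is due to F. Nazarov, S. Treil and A. Volberg \cite{NTV}. Polynomial growth in $\kappa$ was obtained by T. Hyt\"onen, C. P\'erez, S. Treil and A. Volberg \cite{HPTV}. K. Bickel, A. Culiuc, S. Treil and B. Wick \cite{BCTW} later proved polynomial bounds for matrix measures and general atomic filtrations. For $p=q\ne2$, an unpublished example of F. Nazarov, described in \cite{V0}, shows that Sawyer type testing alone is insufficient.

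General exponents were treated by E. Vuorinen \cite{V} with quadratic conditions. Write $\bs_Q:=\si(Q)/|Q|$. The \emph{quadratic $\mathscr A_{p,q}$-constant} $[\si,w]_{p,q}$ and the \emph{quadratic testing constant} $\T^\si$ are the best constants in
\begin{align}
\Big\|\Big(\sum_Q (a_Q\bs_Q)^21_Q\Big)^{\frac12}\Big\|_{L^q(w)}&\le[\si,w]_{p,q}\Big\|\Big(\sum_Q a_Q^21_Q\Big)^{\frac12}\Big\|_{L^p(\si)},\label{Apq}\\
\Big\|\Big(\sum_Q (a_Q1_QT^\si1_Q)^2\Big)^{\frac12}\Big\|_{L^q(w)}&\le\T^\si\Big\|\Big(\sum_Q a_Q^21_Q\Big)^{\frac12}\Big\|_{L^p(\si)},\label{quadtest}
\end{align}
where $(a_Q)_{Q\in\D}$ is any finitely supported real sequence. The constant $\T^w$ is defined by interchanging the measures and replacing $(p,q)$ with $(q',p')$. One has $\Sa^\si+\Sa^w\le\T^\si+\T^w\lesssim\|T\|$, and the main theorem of \cite{V} gives
\begin{equation}\label{old}
\|T\|\lesssim(1+\kappa)(\T^\si+\T^w)+(1+\kappa)^2[\si,w]_{p,q}.
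\end{equation}
For $p=q=2$ this recovers the estimate of \cite{HPTV}. It is also observed in \cite{V} that the quadratic conditions reduce to the scalar ones when $p\le2\le q$.

We determine the correct dependence on $\kappa$ in \eqref{old}, and the exact set of exponents for which the testing has to be quadratic. Define
\begin{equation}\label{gamma}
\gamma=\gamma(p,q):=\begin{cases}1,& q\le p,\\[2pt]
\min\big\{\frac12,\max\{\frac1{p'},\frac1q\}\big\},& p<q.\end{cases}
\end{equation}
Here is the main result for a single shift.

\begin{theorem}\label{main}
Let $1<p,q<\infty$, assume that $[\si,w]_{p,q}<\infty$, and let $T^\si$ be a dyadic shift of complexity $\kappa$. Then
\begin{equation}\label{new}
\|T\|\lesssim\T^\si+\T^w+(1+\kappa)^\gamma[\si,w]_{p,q}.
\end{equation}
If $p<q$, then moreover
\begin{equation}\label{newSawyer}
\|T\|\lesssim\Sa^\si+\Sa^w+(1+\kappa)^\gamma[\si,w]_{p,q}.
\end{equation}
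The implicit constants depend only on $N$, $p$ and $q$.
\end{theorem}

Like \eqref{old}, the estimate \eqref{new} holds for the $\mathcal R$-bound of a family of shifts; see Theorem \ref{thm:family}. We know of no earlier proof of \eqref{new} even for $p=q=2$. When $p<q$, the constant $[\si,w]_{p,q}$ is itself comparable to an explicit supremum over single cubes (Proposition \ref{prop:tails}), so no quadratic hypothesis remains in \eqref{newSawyer}.

Neither the exponent $\gamma$ nor the restriction $p<q$ can be improved.

\begin{theorem}\label{sharp}
Let $1<p,q<\infty$ and $N\ge1$.
\begin{itemize}
\item[a)] For every $\kappa\ge2$ there are measures with $0<[\si,w]_{p,q}<\infty$ and a cancellative shift of complexity $\kappa$ such that $\T^\si=\T^w=0$ and $\|T\|\gtrsim\kappa^\gamma[\si,w]_{p,q}$.
\item[b)] Suppose $q\le p$ and $(p,q)\ne(2,2)$. For every $M>0$ there are measures and a Haar multiplier such that
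\[
\|T\|>M\big(\Sa^\si+\Sa^w+[\si,w]_{p,q}\big).
\]
\end{itemize}
\end{theorem}

Thus, under the quadratic $\mathscr A_{p,q}$-condition, Sawyer type testing controls the norm of a shift if and only if $p<q$ or $p=q=2$. The point of b) is the presence of $[\si,w]_{p,q}$ on the right. This constant does not appear in the statement of Nazarov's example in \cite{V0}, and the counterexample for Riesz transforms in \cite{ALSU} works by making it large. A related result is that of J. Lai and S. Treil \cite{LT}: for paraproducts with $p>2$, the direct Sawyer type condition has to be supplemented by a testing condition for an auxiliary operator.

To prove \eqref{new} we merge $\kappa+1$ consecutive generations into one. The shift then has bounded complexity with respect to a coarser filtration, and $\kappa$ enters only through a positive operator. Passing to a sublattice is a familiar device in the one weight theory \cite{Tr}, and testing arguments insensitive to the number of children of a cube appear in \cite{BCTW}. Our treatment of the paraproduct follows \cite{V}.

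The additional gain for $p<q$ comes from splitting the lattice into chains along which a measure is nearly constant. It is modelled on the classical fact, due to M. Gabidzashvili and V. Kokilashvili, that for $p<q$ the two weight inequality for a potential reduces to tail conditions; see \cite{SW}. For Haar shifts with $p<q$, sufficient conditions in terms of the maximal function were given in \cite{CMP}.

\section{Set up and preliminaries}

The notation is that of \cite{V}. The cubes of $\D_k$ have side length $2^{-k}$, the $j$th ancestor of $Q$ is $Q^{(j)}$, and $ch^{(j)}(Q)$ is the set of cubes $Q'$ with $Q'^{(j)}=Q$. For a Radon measure $\mu$, the $\mu$-average of $f$ on $Q$ is $\langle f\rangle^\mu_Q$, taken to be zero if $\mu(Q)=0$. We put $\E^\mu_kf:=\sum_{Q\in\D_k}\langle f\rangle_Q^\mu1_Q$, and $M^\mu$ is the dyadic maximal operator. Functions are real valued. Implicit constants depend only on $N$ and the exponents.

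We abbreviate $\A:=[\si,w]_{p,q}$. For $\EE\subset\D$, let $\A_\EE\le\A$ be the best constant in \eqref{Apq} for sequences supported on $\EE$. Taking one cube in \eqref{Apq} gives
\begin{equation}\label{simple}
\bs_Q\,w(Q)^{1/q}\le\A_\EE\,\si(Q)^{1/p},\qquad Q\in\EE.
\end{equation}
Cubes with $\si(Q)w(Q)=0$ do not contribute to the left sides of \eqref{Apq} and \eqref{quadtest}, and will be discarded. Cubes may be repeated in these inequalities, since the corresponding coefficients can be combined. By the \emph{dual} of a statement we mean the statement with $(\si,w,p,q)$ replaced by $(w,\si,q',p')$. This substitution preserves both $\gamma$ and the condition $p<q$.

\subsection*{Martingale inequalities}
We use three standard estimates; see \cite[Section 2]{V}. They hold for every Radon measure $\mu$ and $1<p<\infty$, with constants depending only on $p$.

Given integers $k_0<k_1<\dots$, put $D^\mu_0:=\E^\mu_{k_0}$ and $D^\mu_l:=\E^\mu_{k_l}-\E^\mu_{k_{l-1}}$ for $l\ge1$. Burkholder's inequality \cite{B}, which is valid for any filtration, gives
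\begin{equation}\label{Burk}
\Big\|\Big(\sum_{u,l}|D_l^\mu f_u|^2\Big)^{\frac12}\Big\|_{L^p(\mu)}\lesssim\|(f_u)\|_{L^p(\mu;l^2)}.
\end{equation}
For any sequence of cubes $Q_i$, Stein's inequality states that
\begin{equation}\label{Stein}
\Big\|\Big(\sum_i(\langle f_i\rangle^\mu_{Q_i})^21_{Q_i}\Big)^{\frac12}\Big\|_{L^p(\mu)}\lesssim\Big\|\Big(\sum_if_i^21_{Q_i}\Big)^{\frac12}\Big\|_{L^p(\mu)}.
\end{equation}
Finally, suppose each family $\F_u$ is sparse, meaning that its cubes $F$ contain pairwise disjoint sets of measure at least $\mu(F)/2$. Then Carleson's embedding theorem gives
\begin{equation}\label{Carl}
\Big\|\Big(\sum_u\sum_{F\in\F_u}(\langle|f_u|\rangle^\mu_F)^21_F\Big)^{\frac12}\Big\|_{L^p(\mu)}\lesssim\|(f_u)\|_{L^p(\mu;l^2)}.
\end{equation}
We also use the symmetry $[\si,w]_{p,q}\simeq[w,\si]_{q',p'}$ from \cite[Lemma 3.1]{V}.

\subsection*{Chains and lacunary families}
Let $\EE$ be a finite family of cubes of positive $\mu$-measure. We select its \emph{$\mu$-tops} recursively. The maximal cubes of $\EE$ are tops. If $S$ is a top, then so are the maximal cubes $K\in\EE$ with $K\subset S$ and $\mu(K)\le\mu(S)/2$. The \emph{$\mu$-chain} of a top $S$ is
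\[
\CC_\mu(S):=\{K\in\EE: K\subset S,\ \mu(K)>\mu(S)/2\}.
\]
It consists of the cubes whose smallest containing top is $S$, so the chains partition $\EE$. Any two cubes of a chain intersect, so each chain is totally ordered by inclusion.

A family is \emph{$\mu$-lacunary} if $\mu(K_j)\le2^{1-j}\mu(K_0)$ whenever $K_0\supsetneq\dots\supsetneq K_j$ belong to it. A subfamily of $\EE$ with at most one cube in each $\mu$-chain is $\mu$-lacunary. Indeed, the corresponding tops satisfy $S_0\supsetneq\dots\supsetneq S_j$, and so
\[
\mu(K_j)\le\mu(S_j)\le2^{-j}\mu(S_0)\le2^{1-j}\mu(K_0).
\]
In particular, the family of tops is $\mu$-lacunary.

\section{The quadratic $\mathscr A_{p,q}$-condition}

This section contains the estimates that involve only the measures. In the four lemmas we assume that $p<q$, and we put
\[
t:=\frac{p+q}2,\qquad\rho:=\min\{p,2\}.
\]
All families in these lemmas are finite and consist of cubes with $\si(K)w(K)>0$.

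\begin{lem}\label{lem:sum}
Let $1\le s<q$ and let $\WW$ be $w$-lacunary. For $W\in\WW$, let $\Psi_W\ge0$ vanish outside $W$, and suppose that the number $X_W$ satisfies
\[
\|\Psi_W\|_{L^q(w)}\le X_W,\qquad \Psi_W\le X_W\,w(W')^{-1/q}\ \text{ on }W'
\]
for all $W'\in\WW$ with $W'\subsetneq W$. Then $\|\sum_W\Psi_W\|_{L^q(w)}\lesssim\|(X_W)\|_{l^s}$. In particular, for numbers $c_W\ge0$,
\begin{equation}\label{constants}
\Big\|\sum_{W\in\WW} c_W1_W\Big\|_{L^q(w)}\lesssim\big\|\big(c_Ww(W)^{1/q}\big)\big\|_{l^s}.
\end{equation}
\end{lem}

\begin{proof}
Normalize $\|(X_W)\|_{l^s}=1$. For $i\ge0$ let $\WW_i$ consist of the cubes with $2^{-i-1}<X_W\le2^{-i}$, so that $\#\WW_i\le2^{(i+1)s}$. If $W_0\supsetneq\dots\supsetneq W_m$ are the cubes of $\WW_i$ containing a point $x$, then lacunarity gives
\[
\sum_{j<m}\Psi_{W_j}(x)\le2^{-i}\sum_{j<m}w(W_{j+1})^{-1/q}\lesssim2^{-i}w(W_m)^{-1/q}.
\]
Consequently
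\[
\Big(\sum_{W\in\WW_i}\Psi_W\Big)^q\lesssim\sum_{W\in\WW_i}\Big(\Psi_W^q+2^{-iq}\frac{1_W}{w(W)}\Big).
\]
Integrating, we get $\|\sum_{W\in\WW_i}\Psi_W\|_{L^q(w)}\lesssim2^{-i(1-s/q)}$, which is summable in $i$.
\end{proof}

\begin{lem}\label{lem:chain}
Suppose the cubes $K_0\supsetneq\dots\supsetneq K_m$ belong to $\EE$ and form a $\si$-lacunary family. Then for all $b_i\ge0$,
\[
w(K_m)^{\frac1q}\Big(\sum_i(b_i\bs_{K_i})^\rho\Big)^{\frac1\rho}\lesssim\A_\EE\Big(\sum_ib_i^p\si(K_i)\Big)^{\frac1p}.
\]
\end{lem}

\begin{proof}
For $p\le2$, apply \eqref{simple} to each term. For $p>2$, the left side is at most $\A_\EE\|\sum_ib_i^21_{K_i}\|_{L^{p/2}(\si)}^{1/2}$ by \eqref{Apq}. With $K_j:=\emptyset$ for $j>m$, we have
\begin{align*}
\Big\|\sum_ib_i^21_{K_i}\Big\|_{L^{p/2}(\si)}
&\le\sum_{d\ge0}\Big\|\sum_ib_i^21_{K_{i+d}\setminus K_{i+d+1}}\Big\|_{L^{p/2}(\si)}\\
&\le\sum_{d\ge0}\Big(2^{1-d}\sum_ib_i^p\si(K_i)\Big)^{\frac2p}.\qedhere
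\end{align*}
\end{proof}

Now let $\EE$ be $\si$-lacunary, and split it into $w$-chains $\CC_w(W)$, $W\in\WW$. For nonnegative numbers $b=(b_K)_{K\in\EE}$ define
\begin{equation}\label{beta}
\beta_W(b):=\Big(\sum_{K\in\CC_w(W)}b_K^p\si(K)\Big)^{\frac1p}.
\end{equation}
We write $\pi^jK$ for the $j$th ancestor of $K$ within $\EE$, with $\pi^0K=K$.

\begin{lem}\label{lem:mixed}
Let $a_K\ge0$ for $K\in\EE$, and let $j\ge0$. Put $b_K:=a_{\pi^jK}$ if $\pi^jK$ exists, and $b_K:=0$ otherwise. Then
\[
\|(\beta_W(b))\|_{l^t}\lesssim2^{-j(\frac1p-\frac1t)}\Big\|\max_{K\in\EE}a_K1_K\Big\|_{L^p(\si)}.
\]
\end{lem}

\begin{proof}
For $\lambda>0$ let $\Omega_\lambda:=\{\max_Ka_K^p1_K>\lambda\}$. Let $\EE_i^\lambda$ be the set of cubes of $\EE$ that lie in $\Omega_\lambda$ and have exactly $i$ strict ancestors in $\EE$ lying in $\Omega_\lambda$. These cubes are pairwise disjoint, and each has $\si$-measure at most $2^{1-i}\si(\Omega_\lambda)$.

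If $b_K^p>\lambda$, then $K\in\EE_i^\lambda$ for some $i\ge j$. Also, the sum of $\si(K)$ over a totally ordered subfamily of $\EE$ is comparable to its largest term. Hence
\begin{align*}
\Big\|\Big(\sum_{K\in\CC_w(W):\,b_K^p>\lambda}\si(K)\Big)_W\Big\|_{l^{t/p}}
&\lesssim\Big(\sum_{i\ge j}\sum_{K\in\EE^\lambda_i}\si(K)^{\frac tp}\Big)^{\frac pt}\\
&\lesssim2^{-j(1-\frac pt)}\si(\Omega_\lambda).
\end{align*}
Integrate over $\lambda$ and use Minkowski's inequality in $l^{t/p}$.
\end{proof}

\begin{lem}\label{lem:embed}
If $\EE$ is $\si$-lacunary and $f\ge0$, then
\[
\Big\|\Big(\sum_{K\in\EE}\big(\bs_K\langle f\rangle^\si_K\big)^\rho1_K\Big)^{\frac1\rho}\Big\|_{L^q(w)}\lesssim\A_\EE\|f\|_{L^p(\si)}.
\]
\end{lem}

\begin{proof}
Let $b_K:=\langle f\rangle_K^\si$ and $c_W:=(\sum_{K\in\CC_w(W)}(b_K\bs_K)^\rho)^{1/\rho}$. The function on the left is at most $\sum_Wc_W1_W$. Every cube of $\CC_w(W)$ has $w$-measure greater than $w(W)/2$, so Lemma \ref{lem:chain} gives $c_Ww(W)^{1/q}\lesssim\A_\EE\beta_W(b)$. Now apply \eqref{constants} with $s=t$, Lemma \ref{lem:mixed} with $j=0$, and the boundedness of $M^\si$.
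\end{proof}

The next proposition is the only source of growth in the complexity. Fix an integer $r\ge1$ and define
\[
P_kf:=\sum_{j=k}^{k+r-1}\sum_{K\in\D_j}\bs_K\langle|f|\rangle^\si_K1_K.
\]

\begin{prop}\label{prop:block}
Let $1<p,q<\infty$. For every finite sequence of integers $n_i$ and functions $f_i$,
\[
\|(P_{n_i}f_i)\|_{L^q(w;l^2)}\lesssim r^\gamma\A\,\|(f_i)\|_{L^p(\si;l^2)}.
\]
\end{prop}

\begin{proof}
Write each $P_{n_i}$ as a sum of $r$ operators involving one generation each. Then \eqref{Apq} and \eqref{Stein} give the bound $r\A$. This settles the case $q\le p$.

Let $p<q$, and let $\mathscr B_i$ be the set of cubes that occur in $P_{n_i}$. By duality it suffices to estimate
\begin{equation}\label{form}
\sum_i\sum_{K\in\mathscr B_i}\frac1{|K|}\int_Kf_i\ud\si\int_Kg_i\ud w
\end{equation}
for nonnegative $f_i\in L^p(\si)$ and $g_i\in L^{q'}(w)$ with bounded supports. Only finitely many cubes contribute. Split this finite family both into $\si$-chains and into $w$-chains.

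Let $K$ belong to $\CC_\si(S)\cap\CC_w(W)$. Denote the smallest cube of this intersection by $K^*$, and define $d(K)$ by $K=(K^*)^{(d(K))}$. Say that $K$ is of type $\si$ if $S\subset W$, and of type $w$ otherwise. Let $\EE_d^\si$ and $\EE_d^w$ be the families of cubes of the two types with $d(K)=d$.

If $K$ is of type $\si$, then $K\subset S\subset W$ implies $S\in\CC_w(W)$. Thus $W$ and $K^*$ are determined by $S$. It follows that $\EE_d^\si$ has at most one cube in each $\si$-chain, so it is $\si$-lacunary. In the same way $\EE^w_d$ is $w$-lacunary.

For $K\in\EE^\si_d$ we have $\bs_K\le2^{1-Nd}\bs_{K^*}$ and $\langle1_{K^*}\rangle^w_K\ge\frac12$. Stein's inequality in $L^q(w)$, followed by \eqref{Apq}, gives
\begin{align*}
\Big\|\Big(\sum_{K\in\EE^\si_d}(a_K\bs_K)^21_K\Big)^{\frac12}\Big\|_{L^q(w)}
&\lesssim2^{-Nd}\Big\|\Big(\sum_{K\in\EE^\si_d}(a_K\bs_{K^*})^21_{K^*}\Big)^{\frac12}\Big\|_{L^q(w)}\\
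&\le2^{-Nd}\A\Big\|\Big(\sum_{K\in\EE^\si_d}a_K^21_K\Big)^{\frac12}\Big\|_{L^p(\si)}.
\end{align*}
That is, $\A_{\EE^\si_d}\lesssim2^{-Nd}\A$.

The contribution of $\EE^\si_d$ to \eqref{form} is $\int\sum_iH_ig_i\ud w$, where
\[
H_i:=\sum_{K\in\mathscr B_i\cap\EE^\si_d}\bs_K\langle f_i\rangle^\si_K1_K.
\]
At each point this sum has at most $r$ nonzero terms. Put $\mathbf f:=(\sum_if_i^2)^{1/2}$. By H\"older's inequality, and by Minkowski's inequality with $\rho\le2$,
\[
\Big(\sum_iH_i^2\Big)^{\frac12}\le r^{\frac1{\rho'}}\Big(\sum_{K\in\EE^\si_d}\big(\bs_K\langle\mathbf f\rangle_K^\si\big)^\rho1_K\Big)^{\frac1\rho}.
\]
Since $1/\rho'=\min\{1/p',1/2\}$, Lemma \ref{lem:embed} bounds the contribution by a constant times
\[
2^{-Nd}\,r^{\min\{\frac1{p'},\frac12\}}\A\,\|(f_i)\|_{L^p(\si;l^2)}\|(g_i)\|_{L^{q'}(w;l^2)}.
\]
The dual argument gives the same bound for $\EE^w_d$, with the exponent $\min\{1/q,1/2\}$. The larger of the two exponents is $\gamma$, and we finish by summing over $d\ge0$.
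\end{proof}

For $p\le2\le q$ one has $\A=\sup_Q\si(Q)^{1/p'}w(Q)^{1/q}/|Q|$ by \cite[Lemma 3.3]{V}. The next proposition and its dual cover all other pairs with $p<q$.

\begin{prop}\label{prop:tails}
If $2<p<q$ and $\frac1s=\frac12-\frac1p$, then
\[
[\si,w]_{p,q}\simeq\sup_{Q\in\D}w(Q)^{\frac1q}\Big(\sum_{K\in\D:\,K\supset Q}\Big(\frac{\si(K)^{1/p'}}{|K|}\Big)^s\Big)^{\frac1s}.
\]
\end{prop}

\begin{proof}
Denote the supremum by $B$. Given $a_K\ge0$, split the support of this sequence into $w$-chains and put $c_W:=(\sum_{K\in\CC_w(W)}(a_K\bs_K)^2)^{1/2}$. Use H\"older's inequality, and take as $Q$ the smallest cube of the chain. This gives
\[
c_Ww(W)^{\frac1q}\lesssim B\Big(\sum_{K\in\CC_w(W)}a_K^p\si(K)\Big)^{\frac1p}.
\]
By \eqref{constants} with the exponent $p<q$, the left side of \eqref{Apq} is at most a constant times $B(\sum_Ka_K^p\si(K))^{1/p}$. Since $p\ge2$, this is at most $B\|(\sum_Ka_K^21_K)^{1/2}\|_{L^p(\si)}$. Thus $\A\lesssim B$.

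Conversely, let $w(Q)>0$, take finitely many cubes $K\supset Q$ with $\si(K)>0$, and split them into $\si$-chains. Within a chain, the sum of $(\si(K)^{1/p'}/|K|)^s$ is comparable to the term of the smallest cube. These smallest cubes form a $\si$-lacunary family. Lemma \ref{lem:chain} and the converse of H\"older's inequality now give $B\lesssim\A$.
\end{proof}

\section{Dyadic shifts}\label{sec:shifts}

As in \cite{V}, a dyadic shift with parameters $(m,n)$ is a finite sum $T^\si=\sum_KA_K^\si$ of operators
\[
A^\si_Kf=\sum_{I^{(m)}=J^{(n)}=K}a_{IJK}\langle f,h_I^J\rangle_\si h_J^I,\qquad|a_{IJK}|\le\frac{\sqrt{|I||J|}}{|K|}.
\]
Here $h_I^J$ and $h_J^I$ are $L^2(\mathrm dx)$-normalized Haar functions on $I$ and $J$, cancellative or not. The complexity is $\max\{m,n\}$. The shift is \emph{cancellative} if all its Haar functions are, and a \emph{Haar multiplier} is an operator $\sum_K\lambda_K\langle\cdot,h_K\rangle_\si h_K$ of this kind with $m=n=0$.

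Suppose the complexity is at most $\kappa$, and put $r:=\kappa+1$. Then $A_K^\si f(x)=\int G_K(x,y)f(y)\ud\si(y)$, where
\begin{equation}\label{kernel}
|G_K|\le\frac{1_{K\times K}}{|K|},\qquad G_K\text{ is constant on }J\times I\text{ for }I,J\in ch^{(r)}(K).
\end{equation}
The upper bounds below use only \eqref{kernel}. The formal adjoint $T^w=\sum_KA_K^w$ has the transposed kernels, integrated against $w$.

Define the testing function and its truncated version by
\[
\theta_Q:=1_QT^\si1_Q,\qquad\tau_Q:=\sum_{K\subset Q}A_K^\si1.
\]
Since $\sum_{K\supsetneq Q}|K|^{-1}\le|Q|^{-1}$, we have
\begin{equation}\label{tail}
|\theta_Q-\tau_Q|\le\bs_Q1_Q,\qquad|\theta_S-\theta_Q|\le\frac{\si(S)}{|Q|}\ \text{ on }Q,\text{ if }Q\subset S.
\end{equation}

For a family $\mathscr T$ of shifts, let $\mathcal R(\mathscr T)$ be the best constant in
\[
\|(T_u^\si f_u)\|_{L^q(w;l^2)}\le\mathcal R(\mathscr T)\|(f_u)\|_{L^p(\si;l^2)},
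\]
over all finite sequences $T_u^\si\in\mathscr T$. It is comparable to the usual $\mathcal R$-bound. The constant $\T^\si$ of the family is the best constant in
\[
\|(a_u1_{Q_u}T_u^\si1_{Q_u})\|_{L^q(w;l^2)}\le\T^\si\|(a_u1_{Q_u})\|_{L^p(\si;l^2)},
\]
where both shifts and cubes may be repeated, and $\T^w$ is its dual. For a single shift these are the constants of the introduction.

\begin{theorem}\label{thm:family}
Let $1<p,q<\infty$, assume that $[\si,w]_{p,q}<\infty$, and let $\mathscr T$ be a family of dyadic shifts of complexity at most $\kappa$. Then
\[
\max\{\T^\si,\T^w\}\le\mathcal R(\mathscr T)\lesssim\T^\si+\T^w+(1+\kappa)^\gamma[\si,w]_{p,q}.
\]
\end{theorem}

\begin{theorem}\label{thm:Sawyer}
Let $1<p<q<\infty$. For a single dyadic shift of any complexity,
\[
\T^\si\lesssim\Sa^\si+[\si,w]_{p,q},\qquad\T^w\lesssim\Sa^w+[\si,w]_{p,q}.
\]
\end{theorem}

Together these two theorems imply Theorem \ref{main}.

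\begin{proof}[Proof of Theorem \ref{thm:family}]
The first inequality follows from the definitions and duality. For the second, take a finite sequence $T^\si_u\in\mathscr T$ and boundedly supported functions with
\[
\|(f_u)\|_{L^p(\si;l^2)}\le1,\qquad\|(g_u)\|_{L^{q'}(w;l^2)}\le1.
\]
We estimate $\sum_u\langle T_u^\si f_u,g_u\rangle_w$. The kernels are constant on products of sufficiently small cubes, so we may replace $f_u$ and $g_u$ by their conditional expectations at a fine scale. All sums below are then finite.

Write $\tau_{u,Q}$ for the truncated testing functions of $T_u^\si$. By \eqref{tail} and \eqref{Apq}, all finite sequences of indices $u_i$, cubes $Q_i$ and numbers $a_i$ satisfy
\begin{equation}\label{trunc}
\|(a_i\tau_{u_i,Q_i})\|_{L^q(w;l^2)}\le(\T^\si+\A)\|(a_i1_{Q_i})\|_{L^p(\si;l^2)}.
\end{equation}

\subsection*{Grouping the generations}
Choose $k_0$ so that every cube with a nonzero kernel has generation at least $k_0$. Put $k_l:=k_0+lr$, and let $D^\si_l$ and $D^w_l$ be the corresponding differences in \eqref{Burk}. We regard $D_l^\si f$ and $D^w_lg$ as everywhere defined functions, constant on the cubes of $\D_{k_l}$. Omitting the index $u$ for the moment, define
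\[
U_l:=\sum_{k_l\le k<k_{l+1}}\ \sum_{K\in\D_k}A_K^\si,\qquad
\tau_i:=\sum_{l\ge i}U_l1=\sum_{Q\in\D_{k_i}}\tau_Q.
\]
By \eqref{kernel} these operators have two properties:
\begin{itemize}
\item[(i)] $U_l\varphi=\varphi\,U_l1$ if $\varphi$ is constant on the cubes of $\D_{k_l}$;
\item[(ii)] the kernel of $U_l$ is constant on products of cubes of $\D_{k_{l+2}}$.
\end{itemize}
We expand
\begin{equation}\label{expand}
\langle T^\si f,g\rangle_w=\sum_{i,j,l\ge0}\langle U_lD_i^\si f,D_j^wg\rangle_w,
\end{equation}
and separate the terms according to whether $l<\min\{i,j\}$.

\subsection*{The terms with $l<\min\{i,j\}$}
By (ii), a term vanishes if $i>l+2$ or $j>l+2$. This part of \eqref{expand} therefore equals
\[
\sum_l\big\langle U_l(D^\si_{l+1}+D^\si_{l+2})f,\,(D^w_{l+1}+D^w_{l+2})g\big\rangle_w.
\]
We have $|U_l\varphi|\le P_{k_l}\varphi$. Sum over $u$, and apply H\"older's inequality, Proposition \ref{prop:block} and \eqref{Burk}. The result is at most a constant times $r^\gamma\A$.

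\subsection*{The terms with $l\ge\min\{i,j\}$}
We treat the terms with $i\le j$. The terms with $j<i$ are handled by the dual argument, with the diagonal omitted, and give $\T^w$ in place of $\T^\si$. By (i),
\begin{equation}\label{collapsed}
\sum_{l\ge i}\langle U_lD^\si_if,D_j^wg\rangle_w=\int(D_i^\si f)\,\tau_i\,D_j^wg\ud w.
\end{equation}
The terms with $j\in\{i,i+1\}$, summed over $i$ and $u$, are bounded by
\[
2\Big\|\Big(\sum_{u,i}|(D_i^\si f_u)\tau_{u,i}|^2\Big)^{\frac12}\Big\|_{L^q(w)}
\Big\|\Big(\sum_{u,j}|D_j^wg_u|^2\Big)^{\frac12}\Big\|_{L^{q'}(w)}.
\]
Apply \eqref{trunc}, taking as coefficients the values of $D_i^\si f_u$ on the cubes of $\D_{k_i}$. Together with \eqref{Burk}, this bounds the product by a constant times $\T^\si+\A$.

\subsection*{The paraproduct}
Let $j\ge i+2$. By (ii), the function $\tau_i-\tau_{j-2}$ is constant on the cubes of $\D_{k_{j-1}}$. So is $D_i^\si f$, while $D_j^wg$ has zero $w$-integral on these cubes. Hence we may replace $\tau_i$ by $\tau_{j-2}$ in \eqref{collapsed}. The sum over $i\le j-2$ now telescopes, and what remains to be estimated is
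\begin{equation}\label{para}
\sum_u\sum_{l\ge0}\sum_{Q\in\D_{k_l}}\langle f_u\rangle_Q^\si\int_Q\tau_{u,Q}\,D^w_{l+2}g_u\ud w.
\end{equation}

Let $\F_u$ be the principal cubes of $f_u$ in $\bigcup_{l\ge0}\D_{k_l}$. Thus we start from the cubes of $\D_{k_0}$, and below a selected cube $F$ we select the maximal cubes on which the $\si$-average of $|f_u|$ exceeds $2\langle|f_u|\rangle_F^\si$. The family $\F_u$ is sparse with respect to $\si$.

Let $Q\in\D_{k_l}$, and let $F$ be the smallest cube of $\F_u$ containing $Q$. Then $|\langle f_u\rangle^\si_Q|\le2\langle|f_u|\rangle_F^\si$. By (ii), the restriction of $\tau_{u,F}-\tau_{u,Q}$ to $Q$ is constant on the cubes of $\D_{k_{l+1}}$. Therefore
\[
\int_Q\tau_{u,Q}\,D^w_{l+2}g_u\ud w=\int_Q(D^w_{l+2}\tau_{u,F})\,D^w_{l+2}g_u\ud w.
\]
By H\"older's inequality and \eqref{Burk} for $(g_u)$, the absolute value of \eqref{para} is at most a constant times
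\begin{align*}
&\Big\|\Big(\sum_u\sum_{F\in\F_u}(\langle|f_u|\rangle_F^\si)^2\sum_l|D_{l+2}^w\tau_{u,F}|^2\Big)^{\frac12}\Big\|_{L^q(w)}\\
&\qquad\lesssim\Big\|\Big(\sum_u\sum_{F\in\F_u}(\langle|f_u|\rangle_F^\si)^2\tau_{u,F}^2\Big)^{\frac12}\Big\|_{L^q(w)}\lesssim\T^\si+\A.
\end{align*}
Here we used \eqref{Burk} once more, and then \eqref{trunc} and \eqref{Carl}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sawyer}]
The second estimate is the dual of the first, so we prove the first. Let $(a_Q)$ be finitely supported on cubes with $\si(Q)w(Q)>0$, and put $h:=(\sum_Qa_Q^21_Q)^{1/2}$. Let $\EE$ consist of all $K\in\D$ such that $Q\subset K\subset Q'$ for some $Q,Q'$ in the support. Split $\EE$ into $\si$-chains, and let $\s$ be the family of tops. It is $\si$-lacunary.

\subsection*{Reduction to the tops}
If $Q\in\CC_\si(S)$, then $|\theta_Q|\le|\theta_S|+2\bs_Q1_Q$ by \eqref{tail}. Define $\alpha_S:=(\sum_{Q\in\CC_\si(S)}a_Q^2)^{1/2}$. In view of \eqref{Apq}, it is enough to prove that
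\begin{equation}\label{goal}
\Big\|\Big(\sum_{S\in\s}\alpha_S^2\theta_S^2\Big)^{\frac12}\Big\|_{L^q(w)}\lesssim(\Sa^\si+\A)\|h\|_{L^p(\si)}.
\end{equation}
We have $h\ge\alpha_S$ on the smallest cube of $\CC_\si(S)$, and this cube carries more than half of $\si(S)$. Hence
\begin{equation}\label{alpha}
\max_{S\in\s}\alpha_S1_S\le2M^\si h.
\end{equation}

\subsection*{Telescoping}
Let $\pi^j$ denote the $j$th ancestor within $\s$, and put
\[
\phi_S:=\theta_S-\sum_{S'\in\s:\,\pi^1S'=S}\theta_{S'}.
\]
The cubes $S'$ in this sum are pairwise disjoint and $q\ge p$, so
\begin{equation}\label{phinorm}
\|\phi_S\|_{L^q(w)}\le2\Sa^\si\si(S)^{1/p}.
\end{equation}
If $\pi^1S'=S$, then the dyadic parent $R$ of $S'$ belongs to $\EE$, and by the maximality of $S'$ it belongs to $\CC_\si(S)$. Thus \eqref{tail} gives
\begin{equation}\label{phisup}
|\phi_S|\le\frac{\si(S)}{|S'|}\le2^{N+1}\bs_R\quad\text{on }S'.
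\end{equation}

We have $\theta_S=\sum_{j\ge0}\sum_{\pi^jS'=S}\phi_{S'}$, and for fixed $j$ the inner terms have disjoint supports. By Minkowski's inequality,
\begin{equation}\label{jsum}
\Big(\sum_S\alpha_S^2\theta_S^2\Big)^{\frac12}\le\sum_{j\ge0}\Big(\sum_S\alpha_{\pi^jS}^2\,\phi_S^2\Big)^{\frac12},
\end{equation}
where terms without a $j$th ancestor are omitted.

Split $\s$ into $w$-chains $\CC_w(W)$, $W\in\WW$, and recall the notation \eqref{beta}. We claim that for all $b_S\ge0$,
\begin{equation}\label{claim}
\Big\|\Big(\sum_{S\in\s}b_S^2\phi_S^2\Big)^{\frac12}\Big\|_{L^q(w)}\lesssim(\Sa^\si+\A)\|(\beta_W(b))\|_{l^t}.
\end{equation}
Given this, Lemma \ref{lem:mixed} and \eqref{alpha} bound the $L^q(w)$-norm of the $j$th term of \eqref{jsum} by a constant times $2^{-j(1/p-1/t)}(\Sa^\si+\A)\|h\|_{L^p(\si)}$. Summing over $j$ gives \eqref{goal}.

\subsection*{Proof of the claim}
Fix $W\in\WW$, and list its chain as $W=S_0\supsetneq\dots\supsetneq S_m$. Then $\pi^1S_{i+1}=S_i$. For $i<m$ let $R_i$ be the dyadic parent of $S_{i+1}$, and set $S_{m+1}:=\emptyset$. By \eqref{phisup},
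\[
\Big(\sum_{i\le m}b_{S_i}^2\phi_{S_i}^2\Big)^{\frac12}\le\Psi_W+c_W1_W,
\]
where
\[
\Psi_W:=\sum_{i\le m}b_{S_i}|\phi_{S_i}|1_{S_i\setminus S_{i+1}},\qquad
c_W:=2^{N+1}\Big(\sum_{i<m}(b_{S_i}\bs_{R_i})^2\Big)^{\frac12}.
\]
The cubes $R_i$ are nested and lie in distinct $\si$-chains of $\EE$. They satisfy $\si(R_i)\le\si(S_i)$ and $w(R_i)>w(W)/2$. Since $\rho\le2$, Lemma \ref{lem:chain} gives $c_Ww(W)^{1/q}\lesssim\A\beta_W(b)$. By \eqref{constants}, the function $\sum_Wc_W1_W$ obeys the bound in \eqref{claim}.

It remains to check the hypotheses of Lemma \ref{lem:sum} for $\Psi_W$. Its terms have disjoint supports, so \eqref{phinorm} and $q\ge p$ give $\|\Psi_W\|_{L^q(w)}\le2\Sa^\si\beta_W(b)$.

Let $W'\in\WW$ with $W'\subsetneq W$, and let $S_i$ be the smallest cube of the chain containing $W'$. Since $w(W')\le w(W)/2$, the cube $W'$ contains no cube of the chain. Hence $W'\subsetneq S_i$ and $W'\cap S_{i+1}=\emptyset$. As $W'\in\s$, it lies in some $S'\in\s$ with $\pi^1S'=S_i$. Let $R$ be the dyadic parent of $S'$. By \eqref{phisup} and \eqref{simple}, on $W'$ we have
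\[
\Psi_W=b_{S_i}|\phi_{S_i}|\lesssim b_{S_i}\A\,\si(R)^{\frac1p}w(R)^{-\frac1q}\le\A\,\beta_W(b)\,w(W')^{-\frac1q}.
\]
Lemma \ref{lem:sum}, with $s=t$ and $X_W=C(\Sa^\si+\A)\beta_W(b)$, now proves \eqref{claim}.
\end{proof}

\subsection*{Shifts with off-diagonal kernels}
Suppose that $G_K(x,y)=0$ whenever $x$ and $y$ lie in the same child of $K$. For such shifts, \cite[Theorem 5.4]{V} proves \eqref{old} with a weaker constant $[\si,w]^*_{p,q}$. Given an enumeration $Q_1,\dots,Q_{2^N}$ of the children of each cube $Q$, this is the best constant in
\[
\Big\|\Big(\sum_Q(a_Q\bs_{Q_k})^21_{Q_l}\Big)^{\frac12}\Big\|_{L^q(w)}\le[\si,w]^*_{p,q}\Big\|\Big(\sum_Qa_Q^21_{Q_k}\Big)^{\frac12}\Big\|_{L^p(\si)},\quad k\ne l.
\]
Our argument improves that result to
\[
\mathcal R(\mathscr T)\lesssim\T^\si+\T^w+(1+\kappa)[\si,w]^*_{p,q}.
\]
Indeed, here $\tau_Q=\theta_Q$, so \eqref{trunc} and its dual hold without $\A$. The only other use of $\A$ was in the terms with $l<\min\{i,j\}$. There we use $|A^\si_Kf|\le\sum_{k\ne k'}\bs_{K_k}\langle|f|\rangle^\si_{K_k}1_{K_{k'}}$, and apply the above inequality and \eqref{Stein} to each of the $r$ generations separately.

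\section{Examples related to the complexity and the testing conditions}

In this section we prove Theorem \ref{sharp}. All the measures are finite sums of point masses, which we call atoms.

\subsection*{Optimality of the exponent}
Suppose that each cube of $ch^{(\kappa)}(K)$ contains at most one atom of $\si$ and at most one atom of $w$. Since $|h_I|=|I|^{-1/2}$ on $I$, we may then prescribe arbitrary values $|G_K(x,y)|\le1/|K|$ at the pairs of atoms in $K$, and realize them with cancellative Haar functions and parameters $(\kappa,\kappa)$. Both constructions below satisfy this assumption.

\begin{proof}[Proof of Theorem \ref{sharp} a) for $q\le p$]
Fix $Q_0\in\D_0$. In each $I\in ch^{(\kappa)}(Q_0)$ choose points $x_I$ and $y_I$ in different children of $I$, and put
\[
\si:=\sum_I|I|\delta_{y_I},\qquad w:=\sum_I|I|\delta_{x_I}.
\]
A cube charged by both measures either contains $Q_0$ or is a union of cubes $I$, and it satisfies $\bs_Q\le1$. A function that is constant on each $I$ has the same distribution under the two probability measures. Since $q\le p$, it follows that $0<\A\le1$.

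Choose signs $\varepsilon_I=\pm1$ that sum to zero over each set of siblings. For $K\subset Q_0$ of generation at most $\kappa-2$, let $G_K(x_J,y_I):=\varepsilon_J\varepsilon_I/|K|$ if $I$ and $J$ lie in different children of $K$. Let all other values at pairs of atoms be zero.

If $Q$ has generation at most $\kappa-1$, the signs cancel, so $T^\si1_Q=0$ at the atoms of $w$. If $Q=I$, then $1_QT^\si1_Q=0$ at $x_I$, because $G_K(x_I,y_I)=0$. Smaller cubes are not charged by both measures. Thus $\T^\si=0$, and likewise $\T^w=0$. On the other hand, for $f(y_I):=\varepsilon_I$ we have
\[
T^\si f(x_J)=(\kappa-1)(1-2^{-N})\varepsilon_J.
\]
Hence $\|T\|\gtrsim\kappa\ge\kappa\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} a) for $p<q$]
By duality we may assume that $\gamma=\min\{1/p',1/2\}$. Let $n:=\kappa-1$, fix $K_0\in\D_0$, and put $K_j:=K_0^{(j)}$. Choose $x^+$ and $x^-$ in different children of $K_0$. For $1\le j\le n$ choose a child $R_j\ne K_{j-1}$ of $K_j$, and points $y_j^+$ and $y_j^-$ in different children of $R_j$. Define
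\[
w:=\delta_{x^+}+\delta_{x^-},\qquad\si:=\sum_{j=1}^n|K_j|^{p'}\big(\delta_{y_j^+}+\delta_{y_j^-}\big).
\]
For signs $\varepsilon,\eta$ let $G_{K_j}(x^\varepsilon,y_j^\eta):=\varepsilon\eta/|K_j|$, and let all other values at pairs of atoms be zero.

Only the cubes $K_j$ with $j\ge1$ are charged by both measures. For these cubes the signs cancel in both $T^\si1_{K_j}$ and $T^w1_{K_j}$, so $\T^\si=\T^w=0$. The function $f(y_j^\pm):=\pm|K_j|^{-p'/p}$ satisfies $\|f\|_{L^p(\si)}^p=2n$ and $T^\si f(x^\pm)=\pm2n$. Hence $\|T\|\gtrsim n^{1/p'}$.

In \eqref{Apq}, the cubes $K_j$ with $j>n$ can be merged with $K_n$, since they contain the same atoms and have smaller $\bs_{K_j}$. For $j\le n$ we have $\bs_{K_j}\simeq|K_j|^{p'/p}$. With $\xi_j:=|a_{K_j}|\,|K_j|^{p'/p}$, the left side of \eqref{Apq} is comparable to $\|\xi\|_{l^2}$, and the norm on the right is at least $\|\xi\|_{l^p}$. Therefore $0<\A\lesssim n^{\max\{0,1/2-1/p\}}$, and $\|T\|\gtrsim n^{\min\{1/p',1/2\}}\A$.
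\end{proof}

\subsection*{Failure of Sawyer type testing}
We turn to Theorem \ref{sharp} b). Its hypothesis implies that $p>2$ or $q'>2$, so by duality we may assume that $p>2$ and $q\le p$. Fix an integer $n\ge1$, and put
\[
L:=2^{4Nn},\qquad\Lambda:=L^{\frac12-\frac1p}.
\]
We construct a probability measure $w$, a measure $\si$ and a Haar multiplier such that
\begin{equation}\label{target}
\Sa^\si+\Sa^w+\A\lesssim\Lambda,\qquad\|T\|\gtrsim\sqrt n\,\Lambda.
\end{equation}
Since $n$ is arbitrary, this proves the assertion. In the construction, $T^\si f$ is essentially a sum of $L$ independent variables. Each has variance $n$, spread evenly over $n$ scales, and the quadratic $\mathscr A_{p,q}$-condition does not detect this accumulation.

\subsection*{The construction}
For $0\le j<n$ let $\nu_{2j}:=2^{-4Nj}$ and $\nu_{2j+1}:=\nu_{2j}/2$, and let $\nu_{2n}:=0$. The numbers $\mu_k:=\nu_k-\nu_{k+1}$ form a probability distribution on the alphabet $\{0,\dots,2n-1\}$, and $\nu_k\simeq2^{-2Nk}$ for $k<2n$. For a word $\alpha$ of length $|\alpha|\le L$ put $w_\alpha:=\prod_i\mu_{\alpha_i}$.

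Let $m\ge2n$ be a large integer, and fix $F_\emptyset\in\D_0$. Given $F_\alpha$ with $|\alpha|<L$, we choose:
\begin{itemize}
\item cubes $F_\alpha=S_0^\alpha\supset S_1^\alpha\supset\dots\supset S_{2n}^\alpha$, each a child of the previous one, and a point $y_\alpha\in S_{2n}^\alpha$;
\item for each $k<2n$, a child $J_k^\alpha\ne S^\alpha_{k+1}$ of $S_k^\alpha$, and a cube $F_{\alpha k}\in ch^{(m)}(F_\alpha)$ inside $J_k^\alpha$.
\end{itemize}
For $|\alpha|=L$ choose a point $x_\alpha\in F_\alpha$. Define
\[
w:=\sum_{|\alpha|=L}w_\alpha\delta_{x_\alpha},\qquad
\si:=\sum_{|\alpha|<L}\si_\alpha\delta_{y_\alpha},\qquad
\si_\alpha:=|F_\alpha|^{p'}w_\alpha^{-p'/p}.
\]
Under $w$ the letters of $\alpha$ are independent with distribution $(\mu_k)$, and $w(S_k^\alpha)=\nu_kw_\alpha$.

For $K=S_{2j}^\alpha$ with $j<n$, let $h_K$ be a cancellative Haar function with opposite signs on $S^\alpha_{2j+1}$ and $J_{2j}^\alpha$. Changing its sign if necessary, we take it positive on $S^\alpha_{2j+1}$. These two children share the $w$-measure of $K$ equally, so $\int h_K\ud w=0$. The multiplier is $T^\si f:=\sum_K\langle f,h_K\rangle_\si h_K$, summed over these cubes.

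The set of words does not depend on $m$. For large $m$ we therefore have
\begin{equation}\label{small}
\sum_{\beta:\,|\alpha|<|\beta|<L}\si_\beta^{1/p}\le\si_\alpha^{1/p}\qquad\text{whenever }|\alpha|<L.
\end{equation}
In particular $\si(F_\alpha)\le2\si_\alpha$, and for $k<2n$ we obtain
\begin{equation}\label{sizes}
\bs_{S_k^\alpha}\lesssim2^{Nk}\Big(\frac{\si_\alpha}{w_\alpha}\Big)^{\frac1p},\qquad
\|\bs_{S_k^\alpha}1_{S_k^\alpha}\|_{L^p(w)}\lesssim2^{Nk(1-\frac2p)}\si_\alpha^{\frac1p}.
\end{equation}
Note that $\sum_{k<2n}2^{Nk(1-2/p)}\lesssim\Lambda$, because $p>2$.

The cubes $S_k^\alpha$ with $k<2n$ are the only ones with atoms in two different children. So every cube charged by both measures contains some $S^\alpha_k$ with exactly the same atoms. It thus suffices to consider these cubes in \eqref{Apq} and in the testing conditions. Since $w$ is a probability measure and $q\le p$, it also suffices to bound $\A$ and $\Sa^\si$ with $L^p(w)$ in place of $L^q(w)$.

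\subsection*{The quadratic $\mathscr A_{p,q}$-constant}
Given coefficients $a_{\alpha,k}$, put $\xi_\alpha:=\si_\alpha^{1/p}(\sum_ka_{\alpha,k}^2)^{1/2}$. Evaluating at the atoms $y_\alpha$, we see that the norm on the right of \eqref{Apq} is at least $\|\xi\|_{l^p}$. The square of the left side is at most $\|\sum_{l<L}Z_l\|_s$, where $s:=p/2$, the norm is taken with respect to $w$, and
\[
Z_l:=\sum_{|\alpha|=l}\sum_{k<2n}\big(a_{\alpha,k}\bs_{S_k^\alpha}\big)^21_{S_k^\alpha}.
\]
The function $Z_l$ depends only on the first $l+1$ letters. Let $E_l$ be the conditional expectation given the first $l$ letters. The Burkholder--Rosenthal inequality \cite{B} gives
\begin{equation}\label{Ros}
\Big\|\sum_lZ_l\Big\|_s\lesssim\Big(\sum_l\|Z_l\|_s^s\Big)^{\frac1s}+\Big\|\sum_lE_lZ_l\Big\|_s.
\end{equation}
To verify this form directly, put $Y_l:=\sum_{i\le l}Z_i$ and note that $Y_l^s-Y_{l-1}^s\lesssim Z_l^s+Z_lY_{l-1}^{s-1}$. Sum over $l$ and integrate. In the last term $Z_l$ may then be replaced by $E_lZ_l$, and H\"older's inequality yields \eqref{Ros}.

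By the second estimate in \eqref{sizes}, $\|Z_l\|_s^s\lesssim\Lambda^p\sum_{|\alpha|=l}\xi_\alpha^p$. By the first estimate and $\nu_k\simeq2^{-2Nk}$,
\[
E_lZ_l\lesssim\sum_{|\alpha|=l}\xi_\alpha^2w_\alpha^{-2/p}1_{F_\alpha},
\]
and consequently
\[
\Big\|\sum_lE_lZ_l\Big\|_s\lesssim\sum_{l<L}\Big(\sum_{|\alpha|=l}\xi_\alpha^p\Big)^{\frac2p}\le L^{1-\frac2p}\|\xi\|_{l^p}^2.
\]
Both terms on the right of \eqref{Ros} are thus at most a constant times $\Lambda^2\|\xi\|_{l^p}^2$. Hence $\A\lesssim\Lambda$.

\subsection*{The testing constants}
Since $\int h_K\ud w=0$, we have $A_K^w1=0$ for every $K$. The dual of \eqref{tail} gives $|1_QT^w1_Q|\le w(Q)/|Q|$, and so $\Sa^w\le\A$ by \eqref{simple}.

For $Q=S^\alpha_k$, we get from \eqref{tail} and \eqref{kernel} that
\[
|\theta_Q|\le\bs_Q1_Q+\sum_{S_{2j}^\beta\subset Q,\ j<n}\bs_{S_{2j}^\beta}1_{S_{2j}^\beta}.
\]
In this sum either $\beta=\alpha$ or $|\beta|>|\alpha|$. By \eqref{sizes} and \eqref{small},
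\[
\|\theta_Q\|_{L^p(w)}\lesssim\Lambda\si_\alpha^{1/p}\le\Lambda\si(Q)^{1/p}.
\]
Thus $\Sa^\si\lesssim\Lambda$, and the first half of \eqref{target} is proved.

\subsection*{The norm}
Let $f(y_\alpha):=|F_\alpha|/\si_\alpha$. Then $\|f\|^p_{L^p(\si)}=\sum_{|\alpha|<L}w_\alpha=L$. For $K=S_{2j}^\alpha$, the atom $y_\alpha$ contributes $|F_\alpha||K|^{-1/2}$ to $\langle f,h_K\rangle_\si$. The other atoms in $K$ contribute $o(|F_\alpha|)|K|^{-1/2}$ as $m\to\infty$. Since $|F_\alpha|/|K|=2^{2Nj}$, it follows that for every word $\alpha$ of length $L$,
\[
T^\si f(x_\alpha)\to Y(\alpha):=\sum_{l=1}^L\zeta(\alpha_l),\qquad
\zeta(k):=\sum_{j<n}2^{2Nj}\big(1_{\{k>2j\}}-1_{\{k=2j\}}\big).
\]
With respect to $(\mu_k)$, the terms of $\zeta$ are orthogonal and have mean zero. Hence
\[
\E\zeta=0,\qquad\E\zeta^2=\sum_{j<n}2^{4Nj}\nu_{2j}=n.
\]
Also $|\zeta|\le L^{1/2}$, so $\E\zeta^4\le nL$. By independence, $\E Y^2=nL$ and $\E Y^4\le3(nL)^2+nL^2\le4(nL)^2$. H\"older's inequality gives
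\[
\E|Y|\ge\frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}}\ge\frac12\sqrt{nL}.
\]
For $m$ large enough we conclude that
\[
\|T\|\ge\frac{\|T^\si f\|_{L^1(w)}}{\|f\|_{L^p(\si)}}\ge\frac13\sqrt{nL}\,L^{-\frac1p}=\frac13\sqrt n\,\Lambda.
\]
This proves \eqref{target} and completes the proof of Theorem \ref{sharp}. \qed

\end{document}
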